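\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{font=\normalfont, label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}
\newcommand{\Db}{{\rm D}^b}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\Rpi}{\mathbf{R}\pi_\ast}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
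\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}

\title[Stability conditions on non-projective hyperk\"ahler manifolds]{Stability conditions on non-projective hyperk\"ahler manifolds and their contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact hyperk\"ahler manifold with negative definite N\'eron--Severi lattice. We prove that $\Db(X)$ has a Bridgeland stability condition if $X$ is a fourfold, and in every dimension if $X$ contains no rational curve. No assumption is made on the deformation type, and $X$ need not be general in its family.

We first construct stability conditions on certain spaces lying over a compact complex space none of whose subvarieties contains a divisor. We then show that the space $B$ obtained by contracting all curves of $X$ has only even-dimensional subvarieties. In particular, $\Db(B)$ always has a stability condition.
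\end{abstract}

\maketitle

\section{Introduction}

Every projective scheme over a field is now known to carry Bridgeland stability conditions \cite{Li26,LLL+26}. The construction starts from an embedding into projective space, and for compact K\"ahler manifolds the existence problem is open. The classical non-projective examples are generic K3 surfaces \cite{HMS08} and generic complex tori \cite{Mei12}.

Here we study this problem for hyperk\"ahler manifolds, by which we mean compact K\"ahler irreducible holomorphic symplectic manifolds. Such a manifold $X$ is projective exactly when the Beauville--Bogomolov form takes a positive value on $\NS(X)$ \cite{Huy99}. Otherwise $\NS(X)$ is negative definite (possibly zero) or degenerate. We treat the negative definite case.

\begin{theorem}\label{main1}
Let $X$ be a hyperk\"ahler manifold with $\NS(X)$ negative definite, and let $\pi\colon X\longrightarrow B$ be the bimeromorphic contraction of all curves of $X$ (see Proposition \ref{contraction}).
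\begin{enumerate}
\item[(1)] There is a stability condition on $\Db(B)$ whose heart has finite length and for which all skyscraper sheaves are stable of phase $1$.
\item[(2)] If $X$ contains no rational curve, for instance if $\NS(X)=0$, then $\pi$ is an isomorphism, so that {\rm(1)} holds for $\Db(X)$.
\item[(3)] If $\dim X=4$, or more generally if only finitely many fibers of $\pi$ have dimension at least two, then there is a stability condition on $\Db(X)$ for which all skyscraper sheaves are semistable of phase $1$.
\end{enumerate}
\end{theorem}

Together with \cite[Theorem 1.1]{Li26}, which covers the projective case, this gives:

\begin{corollary}
Every hyperk\"ahler fourfold with non-degenerate N\'eron--Severi lattice has a Bridgeland stability condition.
\end{corollary}

Instead of an ample line bundle or a Bogomolov--Gieseker type inequality, we use the scarcity of subvarieties. We call a compact complex space $B$ \emph{divisor-free} if there are no irreducible analytic subsets $W\subset W'\subseteq B$ with $\dim W'=\dim W+1$. In particular, such a space contains no curve. Our construction applies in the following generality.

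\begin{theorem}\label{main2}
Let $\pi\colon X\longrightarrow B$ be a projective morphism of compact complex spaces with $\Rpi\cO_X=\cO_B$. Assume that
\begin{enumerate}
\item[(a)] $B$ is divisor-free;
\item[(b)] the set $\Sigma:=\{b\in B\mid \dim\pi^{-1}(b)\geq2\}$ is finite;
\item[(c)] for each $b\in\Sigma$, the germ of $X$ along $\pi^{-1}(b)$ has a tilting bundle.
\end{enumerate}
Then there is a stability condition $(Z,\cA)$ on $\Db(X)$ such that $\cA$ is Noetherian, $Z$ takes values in $\ZZ[i]$, and all skyscraper sheaves are semistable of phase $1$. If $\Sigma=\varnothing$, then $\cA$ has finite length. If $\pi$ is the identity, then the skyscraper sheaves are stable.
\end{theorem}

Away from $\Sigma$, the heart $\cA$ is obtained from Bridgeland's category ${}^{-1}\Per(X/B)$ by imposing the middle perversity on $B$. Over $\Sigma$ we use the given tilting bundles. These need not be compatible with ${}^{-1}\Per(X/B)$ at nearby points. However, once they are twisted to be globally generated, the discrepancy is of one degree and in one direction only. This is enough to obtain a Noetherian heart.

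The link between the two theorems is the following Hodge-theoretic statement.

\begin{theorem}\label{main3}
In the situation of Theorem \ref{main1}, every irreducible analytic subset of $B$ has even dimension.
\end{theorem}

These results do not settle the problem for all hyperk\"ahler manifolds. We say nothing about degenerate $\NS(X)$. In dimension at least six, if $\pi$ has infinitely many fibers of dimension at least two, we obtain a stability condition only on $B$. Also, our central charges are built from lengths of objects. They satisfy the support property with respect to a lattice of rank at most two, but we do not claim that they factor through cohomology.

\subsection{Related works}
Perverse coherent t-structures are due to Deligne and Bezrukavnikov \cite{Bez00}, and to Kashiwara \cite{Kas04} on complex manifolds. Arinkin and Bezrukavnikov \cite{AB10} showed that a strictly monotone and strictly comonotone perversity on an algebraic stack has a heart of finite length. The main example is the middle perversity for equivariant sheaves on the nilpotent cone. In \cite{BeM13} this perversity is combined with a tilting bundle on the Springer resolution. The induction in Proposition \ref{tstructure} is the one of \cite{Bez00}, and Proposition \ref{chains} is modeled on \cite{AB10}.

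Perverse coherent sheaves enter the theory of stability conditions in \cite{Bay09} and in \cite{Mei12}. The latter paper and \cite{HMS08} are the closest to ours. The generic tori and generic K3 surfaces treated there have no proper subvarieties of positive dimension. Further tilts of ${}^{-1}\Per$ were used by Toda \cite{Tod13} for contractions of projective varieties.

For a very general hyperk\"ahler manifold, Theorem \ref{main3} follows from Verbitsky's theorem that all subvarieties are trianalytic \cite{Ver95}. Our proof needs no genericity, and is in the spirit of Zarhin's description of Hodge groups of K3 surfaces \cite{Zar83}. We refer to \cite{COP10} for the general structure of non-projective hyperk\"ahler manifolds. When $X$ has rational curves, we take the contraction from \cite{HX26} and the local tilting bundles from \cite{Kal08}. Neither is needed for Theorem \ref{main1}(2).

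\subsection{Plan of the paper}
Section 2 collects what we need on stability conditions, germs and tilting bundles. In Section 3 we build the heart $\cA$ and prove its chain conditions. In Section 4 we define the central charge, which proves Theorem \ref{main2}. Section 5 treats the contraction of a hyperk\"ahler manifold and proves Theorem \ref{main3}. In Section 6 we check hypothesis (c) and deduce Theorem \ref{main1}.

\subsection*{List of Notations}
\begin{itemize}
\item $R_b:=\cO_{B,b}$, the local ring of $B$ at $b$;
\item $X_{(b)}$, $E_{(b)}$, the germs of $X$ and of $E\in\Db(X)$ along $\pi^{-1}(b)$;
\item $\supp E$, the image in $B$ of the support of $E$;
\item $\DD$, the Grothendieck duality functor;
\item $\cV_b$, $\Gamma_b$, a tilting bundle on $X_{(b)}$ and its endomorphism algebra;
\item $M_b(E):=\RHom(\cV_b,E_{(b)})$, and $N_b(E)$, its dual over $R_b$;
\item $\cA_0$, the subcategory of objects $E\in\cA$ with $\supp E$ finite.
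\end{itemize}

\section{Preliminaries}

For a complex space $X$, we write $\Db(X)$ for the derived category of complexes of $\cO_X$-modules with bounded coherent cohomology. If $X$ is compact, then $\Coh(X)$ is Noetherian. Degree bounds for complexes always refer to their cohomology.

\begin{definition}[cf.\ \cite{Bri07}]
Let $v\colon{\rm K}(\cD)\twoheadrightarrow\Lambda$ be a homomorphism from the Grothendieck group of a triangulated category $\cD$ onto a lattice of finite rank. A \emph{stability condition} on $\cD$ consists of the heart $\cA$ of a bounded t-structure and a homomorphism $Z\colon\Lambda\longrightarrow\CC$, subject to three conditions.
\begin{enumerate}
\item For $0\neq E\in\cA$, the number $Z(E):=Z(v(E))$ lies in the upper half plane or in $\mathbb{R}_{<0}$. Its argument divided by $\pi$ is the \emph{phase} of $E$. The object $E$ is \emph{semistable} (\emph{stable}) if its nonzero proper subobjects have phase at most (less than) that of $E$.
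\item Each nonzero object of $\cA$ has a finite filtration with semistable factors of strictly decreasing phases.
\item (Support property) Some quadratic form on $\Lambda\otimes\mathbb{R}$ is negative definite on $\ker Z$ and non-negative on the classes of semistable objects.
\end{enumerate}
\end{definition}

\begin{lemma}\label{criterion}
Let $\cA$ be a Noetherian heart of a bounded t-structure, and let $Z\colon{\rm K}(\cA)\longrightarrow\ZZ[i]$ satisfy {\rm(i)}. Then $(Z,\cA)$ is a stability condition with respect to the image $\Lambda$ of $Z$.
\end{lemma}
\begin{proof}
Condition (ii) holds whenever $\cA$ is Noetherian and $\Im Z$ has discrete image \cite[Proposition B.2]{BM11}. Since $\Lambda\otimes\mathbb{R}\longrightarrow\CC$ is injective, the zero form satisfies (iii).
\end{proof}

Let $\pi\colon X\longrightarrow B$ be a projective morphism of compact complex spaces, that is, a morphism admitting a relatively ample line bundle $L$. For $E\in\Db(X)$, the set $\supp E\subseteq B$ is analytic.

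We use relative GAGA \cite{GR58,Hak72} in the following form. The germ of $X$ along $\pi^{-1}(b)$ comes from a projective scheme $X_{(b)}$ over the Noetherian local ring $R_b$, with the same coherent sheaves and the same cohomology. This gives an exact functor $E\mapsto E_{(b)}$ from $\Db(X)$ to $\Db(X_{(b)})$, with
\begin{equation}\label{stalk}
\big(\Rpi\mathbf{R}\mathcal{H}om(E,F)\big)_b=\RHom(E_{(b)},F_{(b)}).
\end{equation}
It is an equivalence on the objects supported on $\pi^{-1}(b)$. If $E$ or $F$ is supported there, then $\Hom(E,F)=\Hom(E_{(b)},F_{(b)})$.

The dualizing complexes of $X$ and $B$ define involutive anti-equivalences $\DD$ of $\Db(X)$ and $\Db(B)$, with $\Rpi\DD\simeq\DD\Rpi$ \cite{RR70,RRV71}. On germs they induce the usual duality for the normalized dualizing complex of $R_b$. The functor $\pi^!:=\DD\,\mathbf{L}\pi^\ast\,\DD$ is right adjoint to $\Rpi$, both globally and on germs.

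For a prime $\fp\subset R_b$ we put $d(\fp):=\dim R_b/\fp$. For $M\in\Db(R_b)$, local duality says that the local cohomology module $H^j_\fp(M_\fp)$ is Matlis dual to $H^{-j-d(\fp)}(\DD M)_\fp$. Hence
\begin{equation}\label{localduality}
(\DD M)_\fp\in{\rm D}^{\leq -a}\iff \mathbf{R}\Gamma_\fp(M_\fp)\in{\rm D}^{\geq a-d(\fp)}.
\end{equation}

Now let $Y$ be a projective scheme over a Noetherian ring $R$. A vector bundle $\cV$ on $Y$ is \emph{tilting} if it generates the derived category of quasi-coherent sheaves and $\Ext^{>0}(\cV,\cV)=0$. In that case $\End(\cV)$ is a finite $R$-algebra, and $\RHom(\cV,-)$ is an $R$-linear equivalence from $\Db(Y)$ to the bounded derived category of finite $\End(\cV)$-modules. Being tilting is preserved by dualizing, by twisting with a line bundle, and by flat base change in $R$.

\begin{theorem}[{\cite{Bri02}, \cite[Sect.~3.1, 3.2]{VdB04}}]\label{VdB}
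Assume that $\mathbf{R}\Gamma(Y,\cO_Y)=R$ and that the fibers of $Y\longrightarrow\Spec R$ have dimension at most one. Then $\Coh(Y)$ has two torsion pairs $(\cT_p,\cF_p)$, $p=-1,0$, given by
\begin{gather*}
\cT_{-1}=\{G\mid G\text{ is globally generated}\},\qquad \cF_{-1}=\{G\mid H^0(Y,G)=0\},\\
\cT_0=\{G\mid H^1(Y,G)=0\},\qquad \cF_0=\{G\mid\Hom(\cT_0,G)=0\}.
\end{gather*}
Let ${}^p\Per:=\langle\cF_p[1],\cT_p\rangle$ be the tilted hearts. There is a tilting bundle $\cV$ such that $\RHom(\cV,-)$ is t-exact for ${}^{-1}\Per$ and $\RHom(\cV^\vee,-)$ is t-exact for ${}^0\Per$.
\end{theorem}

\section{Construction of hearts}

In this section and the next, $\pi\colon X\longrightarrow B$ is as in Theorem \ref{main2}. For each $b\in B$ we fix a tilting bundle $\cV_b$ on $X_{(b)}$. If $b\notin\Sigma$, we take it from Theorem \ref{VdB}. If $b\in\Sigma$, we twist the bundle in hypothesis (c) by a power of $L$, so that $\cV_b$ is \emph{globally generated}. We set $\Gamma_b:=\End(\cV_b)$ and
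\[
M_b(E):=\RHom(\cV_b,E_{(b)}),\qquad N_b(E):=\DD M_b(E)=\RHom(\cV_b^\vee,(\DD E)_{(b)}).
\]
Since $\cV_b$ remains a generator after localizing $R_b$, the support of either complex is the germ of $\supp E$ at $b$.

We begin by realizing the two t-structures of Theorem \ref{VdB} globally.

\begin{lemma}\label{auxiliary}
For $p=-1,0$ there is a bounded t-structure on $\Db(X)$ such that, for every $b\notin\Sigma$, the functor $E\mapsto E_{(b)}$ is t-exact with respect to it and ${}^p\Per$.
\end{lemma}
\begin{proof}
Let $\cT$ be the class of coherent sheaves $G$ with $G_{(b)}\in\cT_p$ for all $b\notin\Sigma$. It is closed under quotients and extensions, so it is a torsion class in the Noetherian category $\Coh(X)$. We take the corresponding tilt. It remains to show that $\Hom(\cT,F)=0$ implies $F_{(b)}\in\cF_p$ for all $b\notin\Sigma$.

For $p=-1$, the sheaf $\pi^\ast\pi_\ast F$ lies in $\cT$. Hence $\pi^\ast\pi_\ast F\longrightarrow F$ is zero, and $\pi_\ast F=0$.

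For $p=0$, let $Q$ be the zeroth cohomology sheaf of $\pi^!\tau_{\geq1}\Rpi F$, and let $K$ be the kernel of the natural map $F\longrightarrow Q$. Let $b\notin\Sigma$. Cohomology of sheaves on $X_{(b)}$ vanishes above degree one, so the germ of $\pi^!\tau_{\geq1}\Rpi F$ lies in degrees $\geq0$. By adjunction,
\[
\Hom(G,Q_{(b)})=\Hom_{R_b}\big(H^1(X_{(b)},G),H^1(X_{(b)},F_{(b)})\big)
\]
for all $G\in\Coh(X_{(b)})$. Thus $Q_{(b)}\in\cF_0$, and the map $H^1(K_{(b)})\longrightarrow H^1(F_{(b)})$ is zero. This map is also injective, because $H^0((F/K)_{(b)})\subseteq H^0(Q_{(b)})=0$. Therefore $K\in\cT$, so $K=0$, and $F_{(b)}\subseteq Q_{(b)}$ lies in $\cF_0$.
\end{proof}

We denote the truncation and cohomology functors of these t-structures by ${}^p\tau$ and ${}^pH^i$. For $b\notin\Sigma$, the supports of $H^iM_b(E)$ and $H^iN_b(E)$ are then the germs of the compact analytic sets $\supp{}^{-1}H^i(E)$ and $\supp{}^0H^i(\DD E)$.

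\begin{definition}
A \emph{test pair} $(b,\fp)$ consists of a point $b\in B$ and a prime $\fp\subset R_b$, where $\fp$ is required to be the maximal ideal if $b\in\Sigma$. For $E\in\Db(X)$, consider the conditions
\begin{align}
M_b(E)_\fp&\in{\rm D}^{\leq-\lfloor d(\fp)/2\rfloor},\tag{L}\label{L}\\
N_b(E)_\fp&\in{\rm D}^{\leq-\lceil d(\fp)/2\rceil}.\tag{R}\label{R}
\end{align}
Let $\cD^{\leq0}$ (resp.\ $\cD^{\geq0}$) consist of the objects satisfying \eqref{L} (resp.\ \eqref{R}) for all test pairs. We put $\cD^{\geq1}:=\cD^{\geq0}[-1]$ and $\cA:=\cD^{\leq0}\cap\cD^{\geq0}$.
\end{definition}

Both classes are closed under extensions, $\cD^{\leq0}$ is closed under $[1]$, and $\cD^{\geq0}$ is closed under $[-1]$. By \eqref{localduality}, condition \eqref{R} is equivalent to
\begin{equation}\label{Rprime}
\mathbf{R}\Gamma_\fp(M_b(E)_\fp)\in{\rm D}^{\geq-\lfloor d(\fp)/2\rfloor}.
\end{equation}
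The objects supported over a single point $b$ correspond to complexes of $\Gamma_b$-modules with cohomology of finite length. On these, \eqref{L} and \eqref{R} define the standard t-structure.

\begin{lemma}\label{orthogonal}
If $E\in\cD^{\leq0}$ and $F\in\cD^{\geq0}$, then $\Rpi\mathbf{R}\mathcal{H}om(E,F)$ lies in degrees $\geq0$. In particular, $\Hom(\cD^{\leq0},\cD^{\geq1})=0$.
\end{lemma}
\begin{proof}
Call this complex $K$. It is bounded below with coherent cohomology. By \eqref{stalk}, \eqref{L} and \eqref{Rprime}, for each test pair we have
\[
\mathbf{R}\Gamma_\fp((K_b)_\fp)=\RHom_{(\Gamma_b)_\fp}\big(M_b(E)_\fp,\mathbf{R}\Gamma_\fp(M_b(F)_\fp)\big)\in{\rm D}^{\geq0}.
\]
Let $H^j(K)$ be the lowest nonzero cohomology sheaf. If its support is not contained in $\Sigma$, choose $b\notin\Sigma$ in the support. Otherwise choose any $b$ in the support; then $H^j(K)_b$ has finite length. In both cases an associated prime $\fp$ of $H^j(K)_b$ gives a test pair with $H^j_\fp((K_b)_\fp)\neq0$. Hence $j\geq0$.
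\end{proof}

The next lemma compares the tilting bundles over $\Sigma$ with the perverse conditions at nearby points. Its two parts are not symmetric: the second also covers degree zero.

\begin{lemma}\label{nearSigma}
Let $E\in\Db(X)$ and $b\in\Sigma$.
\begin{enumerate}
\item If $E$ satisfies \eqref{L} at all points outside $\Sigma$, then $H^iM_b(E)$ has finite length for $i>0$.
\item If $E$ satisfies \eqref{R} at all points outside $\Sigma$, then $H^iN_b(E)$ has finite length for $i\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent $\cV_b$ by a bundle $\cV$ on $\pi^{-1}(U)$ which is a quotient of a trivial bundle of finite rank, where $U$ is a neighborhood of $b$ with $U\cap\Sigma=\{b\}$. Then $M_b(E)$ and $N_b(E)$ are the stalks at $b$ of $\Rpi(\cV^\vee\otimes E)$ and $\Rpi(\cV\otimes\DD E)$. It suffices to prove that, after shrinking $U$, the relevant cohomology sheaves vanish at every $b'\in U\setminus\{b\}$.

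(i) For $i\geq0$, the set $\supp{}^{-1}H^i(E)$ has dimension at most one by \eqref{L}. It is finite, since $B$ contains no curve. After shrinking $U$, the complex of sheaves $E_{(b')}$ therefore lies in degrees $\leq-1$. The fiber over $b'$ has dimension at most one, so $\Rpi(\cV^\vee\otimes E)_{b'}$ lies in degrees $\leq0$.

(ii) For $i\geq0$, the set $\supp{}^0H^i(\DD E)$ is finite by \eqref{R}. After shrinking $U$, the complex $(\DD E)_{(b')}$ lies in degrees $\leq-1$, and its cohomology sheaf $G$ in degree $-1$ belongs to $\cT_0$. The sheaf $\cV\otimes G$ is a quotient of a finite sum of copies of $G$, so it too belongs to $\cT_0$. Hence $\Rpi(\cV\otimes\DD E)_{b'}$ lies in degrees $\leq-1$.
\end{proof}

\begin{corollary}\label{modify}
If $A'$ satisfies \eqref{L} outside $\Sigma$, then there is a morphism $A\longrightarrow A'$ with $A\in\cD^{\leq0}$ whose cone is supported over $\Sigma$. If $C'$ satisfies \eqref{R} outside $\Sigma$, then there is a morphism $C'\longrightarrow C$ with $C\in\cD^{\geq0}$ whose cone is supported over $\Sigma$.
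\end{corollary}
\begin{proof}
For $b\in\Sigma$, the complex $\tau_{>0}M_b(A')$ of $\Gamma_b$-modules has cohomology of finite length. It thus equals $M_b(G_b)$ for an object $G_b$ supported over $b$, and the truncation map defines a morphism $A'\longrightarrow G_b$ in $\Db(X)$. We let $A$ be the fiber of $A'\longrightarrow\bigoplus_{b\in\Sigma}G_b$. For the second statement, apply the same construction to $\DD C'$ and the tilting bundles $\cV_b^\vee$, and then dualize.
\end{proof}

For $E\in\Db(X)$ we write $\dim_\Sigma E:=\dim(\supp E\setminus\Sigma)$, with $\dim\varnothing=-1$.

\begin{proposition}\label{tstructure}
The pair $(\cD^{\leq0},\cD^{\geq0})$ is a bounded t-structure on $\Db(X)$.
\end{proposition}
\begin{proof}
The t-structures of Lemma \ref{auxiliary} are bounded and $\Sigma$ is finite. Hence $E[n]\in\cD^{\leq0}$ and $E[-n]\in\cD^{\geq0}$ for $n\gg0$. In view of Lemma \ref{orthogonal}, it remains to show that each $E$ lies in $\cD^{\leq0}\ast\cD^{\geq1}$, where $\ast$ denotes the class of extensions. We argue by induction on $d:=\dim_\Sigma E$. For $d=-1$ we truncate complexes of $\Gamma_b$-modules.

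Let $d\geq0$. The object $A':={}^{-1}\tau_{\leq-\lfloor d/2\rfloor}E$ has $\dim_\Sigma A'\leq d$, so it satisfies \eqref{L} outside $\Sigma$. Take $A\longrightarrow A'$ as in Corollary \ref{modify}, and let $E'$ be the cone of $A\longrightarrow E$. For $b\notin\Sigma$ we have $M_b(E')=\tau_{>-\lfloor d/2\rfloor}M_b(E)$. If $d(\fp)=d$, the localization of this complex at $\fp$ has cohomology of finite length, so \eqref{localduality} gives
\begin{equation}\label{generic}
N_b(E')_\fp\in{\rm D}^{\leq-\lceil d/2\rceil-1}.
\end{equation}

Next consider the natural morphism
\[
E'\longrightarrow C':=\DD\big({}^0\tau_{\leq-\lceil d/2\rceil-1}\DD E'\big).
\]
Since $\dim_\Sigma C'\leq d$, the object $C'[1]$ satisfies \eqref{R} outside $\Sigma$. Corollary \ref{modify} gives $C'\longrightarrow C$ with $C\in\cD^{\geq1}$, an isomorphism away from $\Sigma$. Let $E''$ be the fiber of $E'\longrightarrow C$. By \eqref{generic}, $N_b(E'')_\fp=0$ whenever $b\notin\Sigma$ and $d(\fp)\geq d$. Thus $\dim_\Sigma E''<d$, and by induction
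\[
E\in A\ast E''\ast C\subseteq\cD^{\leq0}\ast(\cD^{\leq0}\ast\cD^{\geq1})\ast\cD^{\geq1}=\cD^{\leq0}\ast\cD^{\geq1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{support}
If $0\to E'\to E\to E''\to0$ is exact in $\cA$, then $\supp E=\supp E'\cup\supp E''$.
\end{lemma}
\begin{proof}
If $E_{(b)}=0$, then $E'_{(b)}\simeq E''_{(b)}[-1]$. By Lemma \ref{orthogonal} and \eqref{stalk}, this isomorphism is zero, so both germs vanish. The other inclusion is clear.
\end{proof}

We turn to the chain conditions, where hypothesis (a) is used in full. For each irreducible analytic subset $W\subseteq B$, fix a test pair $(b,\fp)$ such that $\fp$ is the ideal of a branch of $W$ at $b$. Thus $b\notin\Sigma$ unless $W$ is a point of $\Sigma$. For $d=\dim W$ and $E\in\cA$, we set
\[
\ell_W(E):=\length H^{-\lfloor d/2\rfloor}M_b(E)_\fp,\qquad r_W(E):=\length H^{-\lceil d/2\rceil}N_b(E)_\fp,
\]
the lengths being taken over $(R_b)_\fp$.

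\begin{lemma}\label{multiplicities}
Let $E\in\cA$.
\begin{enumerate}
\item The sums $\sum_Wr_W(E)$ and $\sum_{W\not\subseteq\Sigma}\ell_W(E)$ are finite.
\item If $0\to E'\to E\to E''\to0$ is exact, then $r_W(E')\leq r_W(E)$ and $\ell_W(E'')\leq\ell_W(E)$.
\item On objects with $\dim\supp E\leq\dim W$, the functions $\ell_W$ and $r_W$ agree and are additive. They are positive exactly when $W\subseteq\supp E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $W\not\subseteq\Sigma$ and $\ell_W(E)\neq0$. Then $W$ lies in the analytic set $S:=\supp{}^{-1}H^{-\lfloor d/2\rfloor}(E)$. By \eqref{L}, $\dim S\leq2\lfloor d/2\rfloor+1\leq d+1$. As $B$ is divisor-free, $W$ is an irreducible component of $S$. Hence $\ell_W(E)$ is finite, and only finitely many $W$ occur.

The same argument applies to $r_W$ for $W\not\subseteq\Sigma$, since \eqref{R} bounds the dimension of $\supp{}^0H^{-\lceil d/2\rceil}(\DD E)$ by $2\lceil d/2\rceil\leq d+1$. At the points of $\Sigma$, the number $r_W(E)$ is finite by Lemma \ref{nearSigma}(ii).

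(ii) By \eqref{L} and \eqref{R}, the modules defining $\ell_W$ and $r_W$ sit in the top possible degree. So the claim follows from the long exact sequences.

(iii) For such objects, $M_b(E)_\fp$ has cohomology of finite length. By \eqref{L} and \eqref{Rprime} it is concentrated in degree $-\lfloor d/2\rfloor$. This gives the statements on $\ell_W$, and local duality gives $\ell_W=r_W$.
\end{proof}

\begin{proposition}\label{chains}
The heart $\cA$ is Noetherian. For every descending chain $E\supseteq E_1\supseteq E_2\supseteq\cdots$ in $\cA$, we have $\supp(E_j/E_{j+1})\subseteq\Sigma$ for $j\gg0$. In particular, $\cA$ has finite length if $\Sigma=\varnothing$.
\end{proposition}
\begin{proof}
Let $E_1\subseteq E_2\subseteq\cdots\subseteq E$ be an ascending chain. We use induction on $d:=\max_j\dim\supp E_j$, the case $d=-1$ being trivial. By Lemmas \ref{support} and \ref{multiplicities}, the integers $\sum_{\dim W=d}r_W(E_j)$ are non-decreasing in $j$ and bounded by $\sum_Wr_W(E)$. They are thus constant for $j\geq j_0$. Then $\dim\supp(E_j/E_{j_0})<d$ for all $j\geq j_0$, and the induction hypothesis applies to this chain in $E/E_{j_0}$.

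For a descending chain we use induction on $d:=\max_j\dim_\Sigma(E/E_j)$. If $d=-1$ we are done. Otherwise, consider the sum of $\ell_W(E/E_j)$ over all $W\not\subseteq\Sigma$ of dimension $d$. It is non-decreasing in $j$ and bounded by $\sum_{W\not\subseteq\Sigma}\ell_W(E)$, so it is constant for $j\geq j_0$. Then $\dim_\Sigma(E_{j_0}/E_j)<d$ for all $j\geq j_0$, and the induction hypothesis applies to the chain in $E_{j_0}$.
\end{proof}

\section{Central charges}

Let $\cA_0\subseteq\cA$ consist of the objects $E$ with $\supp E$ finite. It is a Serre subcategory by Lemma \ref{support}. It is the direct sum over $b\in B$ of the categories of $\Gamma_b$-modules of finite length, and it contains every skyscraper sheaf because the $\cV_b$ are vector bundles.

Chains of subobjects in $\cA/\cA_0$ lift to $\cA$, so $\cA/\cA_0$ has finite length by Proposition \ref{chains}. The length in this quotient will be the imaginary part of the central charge. For the real part we must extend the length function of $\cA_0$ to ${\rm K}(\cA)$.

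\begin{lemma}\label{schur}
Every endomorphism of a simple object of $\cA/\cA_0$ is a scalar.
\end{lemma}
\begin{proof}
Let $E\in\cA$ represent the simple object, and let $u$ be an endomorphism in $\cA/\cA_0$. The set $\supp E$ is infinite. Hence, for some cohomology sheaf $\mathcal{H}^i(E)$ and some $m\gg0$, the support of $G:=\pi_\ast(\mathcal{H}^i(E)\otimes L^m)$ has an irreducible component $W$ of positive dimension. Then $\dim W\geq2$. Let $\widetilde{W}$ be its normalization, and let $\widetilde{G}$ be the pullback of $G$ to $\widetilde{W}$ modulo torsion. This sheaf has positive rank.

A morphism in $\cA$ with kernel and cokernel in $\cA_0$ is an isomorphism over the complement of a finite subset of $B$. So $u$ induces an endomorphism of $\widetilde{G}$ outside a finite set, compatibly with sums and compositions. Moreover, $\widetilde{G}$ is locally free outside an analytic subset of codimension at least two. The coefficients of the characteristic polynomial of $u$ on $\widetilde{G}$ are therefore holomorphic outside codimension two. They extend to the normal compact space $\widetilde{W}$, and so they are constant.

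Let $\lambda\in\CC$ be a root of this polynomial. Then $u-\lambda$ is not invertible, and it vanishes by Schur's lemma.
\end{proof}

\begin{proposition}\label{split}
The homomorphism ${\rm K}(\cA_0)\longrightarrow{\rm K}(\cA)$ is split injective.
\end{proposition}
\begin{proof}
We use the localization sequence of \cite[Sect.~5]{Qui73}:
\[
{\rm K}_1(\cA)\longrightarrow{\rm K}_1(\cA/\cA_0)\longrightarrow{\rm K}(\cA_0)\longrightarrow{\rm K}(\cA)\longrightarrow{\rm K}(\cA/\cA_0)\longrightarrow0.
\]
By d\'evissage and Lemma \ref{schur}, ${\rm K}_i(\cA/\cA_0)$ is a direct sum of copies of ${\rm K}_i(\CC)$, one for each simple object. If $E\in\cA$ represents a simple object, the inclusion of its summand is induced by the exact functor $V\mapsto V\otimes E$ on finite-dimensional vector spaces. This functor factors through $\cA$, so the first map of the sequence is surjective. Finally, ${\rm K}(\cA/\cA_0)$ is free.
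\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{split}, there is a homomorphism $\deg\colon{\rm K}(\cA)\longrightarrow\ZZ$ extending the composition length on $\cA_0$. We define
\[
Z(E):=-\deg(E)+i\cdot\length_{\cA/\cA_0}(E).
\]
If $E\in\cA$ does not lie in $\cA_0$, then $\Im Z(E)>0$. If $0\neq E\in\cA_0$, then $Z(E)<0$. So $(Z,\cA)$ is a stability condition by Propositions \ref{tstructure} and \ref{chains} and Lemma \ref{criterion}.

All nonzero objects of $\cA_0$, including the skyscraper sheaves, are semistable of phase $1$. If $\pi$ is the identity, then $\cV_b$ is free over $R_b$, and $M_b(\cO_b)$ is the simple module over the matrix algebra $\Gamma_b$. Hence the skyscraper sheaf $\cO_b$ is stable. The statement on finite length is part of Proposition \ref{chains}.
\end{proof}

\section{The contraction and its subvarieties}

From now on, $X$ is a hyperk\"ahler manifold with symplectic form $\sigma$ and Beauville--Bogomolov form $q$, and $\NS(X)$ is negative definite. We put $T:=\NS(X)^\perp\subseteq H^2(X,\QQ)$. Then $H^2(X,\QQ)=\NS(X)_\QQ\oplus T$, the form $q$ is non-degenerate on $T$, and $T$ contains no nonzero class of type $(1,1)$.

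We need two known results.

\begin{theorem}[{\cite{Bou01,Huy03}}]\label{kahlercone}
A class in the positive cone of $H^{1,1}(X,\mathbb{R})$ is K\"ahler (resp.\ nef) if and only if it is positive (resp.\ non-negative) on all rational curves.
\end{theorem}

\begin{theorem}[Transcendental base point freeness \cite{HX26}]\label{bpf}
Let $\alpha$ be a nef and big $(1,1)$-class on a compact K\"ahler manifold $Y$ with trivial canonical bundle. Then $\alpha$ is the pullback of a K\"ahler class under a bimeromorphic morphism from $Y$ onto a normal compact K\"ahler space.
\end{theorem}

\begin{proposition}\label{contraction}
There is a projective bimeromorphic morphism $\pi\colon X\longrightarrow B$ onto a normal compact K\"ahler space which contracts all curves and satisfies $\Rpi\cO_X=\cO_B$. Moreover, there are a K\"ahler form $\omega_B$ on $B$ and a class $\delta\in\NS(X)_\QQ$ such that
\[
\alpha:=[\pi^\ast\omega_B]\in T_{\mathbb{R}}\qquad\text{and}\qquad\omega:=\alpha+\delta\text{ is a K\"ahler class}.
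\]
If $X$ contains no rational curve, then $\pi$ is an isomorphism.
\end{proposition}
\begin{proof}
Write a K\"ahler class as $\omega=\alpha+\delta$ with $\alpha\in T_{\mathbb{R}}$ and $\delta\in\NS(X)_{\mathbb{R}}$. Since the K\"ahler cone is open, we may take $\delta$ rational. We have $q(\alpha,\omega)=q(\alpha,\alpha)=q(\omega,\omega)-q(\delta,\delta)>0$, so $\alpha$ lies in the positive cone. The degree on a curve $C$ is given by pairing with a class in $\NS(X)_\QQ$. Hence $\alpha\cdot C=0$ for every curve $C$.

If there is no rational curve, then $\alpha$ is K\"ahler by Theorem \ref{kahlercone}, and we take $B=X$. In general, $\alpha$ is nef by Theorem \ref{kahlercone} and has positive volume by the Fujiki relation. So it is big, and Theorem \ref{bpf} provides $\pi$ and $\omega_B$. All curves are contracted, since $\alpha$ vanishes on them.

A positive multiple of $\delta=\omega-[\pi^\ast\omega_B]$ is the class of a line bundle. This bundle is positive on the fibers of $\pi$, hence relatively ample. Finally, $\pi_\ast\cO_X=\cO_B$ by normality, and the higher direct images of $\cO_X\simeq K_X$ vanish by Grauert--Riemenschneider vanishing \cite{Tak85}.
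\end{proof}

Note that if $\NS(X)=0$, then the K\"ahler class $\omega=\alpha$ vanishes on all curves, so $X$ has no curve.

We normalize $\sigma$ so that $q(\sigma,\bar\sigma)=1$. For $x,y\in T_\CC$, let $x\wedge y\in\mathfrak{so}(T_\CC)$ be the map $z\mapsto q(y,z)x-q(x,z)y$. Then $\xi:=\sigma\wedge\bar\sigma$ acts by $1$, $0$, $-1$ on $\CC\sigma$, $T^{1,1}$, $\CC\bar\sigma$ respectively.

\begin{lemma}\label{even}
If a polynomial function $P$ on $T$ with rational coefficients is annihilated by $\xi$, then $P(-x)=P(x)$.
\end{lemma}
\begin{proof}
Let $\fg\subseteq\mathfrak{so}(T)$ be the Lie algebra over $\QQ$ of elements annihilating $P$, so that $\xi\in\fg_\CC$.

We first decompose $T_\CC$. Let $T'\subseteq T$ be a nonzero $\fg$-submodule. Then $T'_\CC$ is stable under $\xi$ and under complex conjugation, and it is not contained in $T^{1,1}$. So it contains $\sigma$ and $\bar\sigma$. The orthogonal complement of $T'$ is then of type $(1,1)$, hence zero. Thus $T$ is a simple $\fg$-module, and $T_\CC$ is a semisimple $\fg_\CC$-module.

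The eigenvalue $1$ of $\xi$ has multiplicity one. Therefore $\sigma$ lies in a simple summand $V$ which occurs only once in $T_\CC$. The sum of the conjugates of $V$ under ${\rm Aut}(\CC)$ is defined over $\QQ$, so it is all of $T_\CC$. Hence $T_\CC$ is a direct sum of pairwise non-isomorphic conjugates of $V$. Each summand is orthogonal to all summands except its dual, and the dual of $V$ is $\overline{V}$ because $q(\sigma,\bar\sigma)\neq0$. Consequently, $T_\CC$ is the orthogonal direct sum of the distinct conjugates of $M:=V+\overline{V}$.

Since $P$ is rational, it now suffices to prove that
\begin{equation}\label{sign}
P(m+y)=P(-m+y)\qquad\text{for all }m\in M,\ y\in M^\perp.
\end{equation}
Indeed, the same identity then holds for every conjugate of $M$, and the product of these sign changes is $-1$.

The eigenspaces of ${\rm ad}\,\xi$ give a decomposition $\fg_\CC=\fg_{-1}\oplus\fg_0\oplus\fg_1$. We have $\fg_1=U\wedge\sigma$ and $\fg_{-1}=\overline{U}\wedge\bar\sigma$ for a subspace $U\subseteq T^{1,1}$. The line $\CC\bar\sigma$ is stable under $\fg_{-1}\oplus\fg_0$, so $\overline{V}$ is generated by $\bar\sigma$ under $\fg_1$. Hence $\overline{V}\cap T^{1,1}=\fg_1\bar\sigma=U$, and
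\[
M=\Pi\oplus(U+\overline{U}),\qquad\text{where }\Pi:=\CC\sigma\oplus\CC\bar\sigma.
\]
In particular, the exponentials of elements of $\CC\xi$ and of $\fg_{\pm1}$ fix $M^\perp$ pointwise. They also preserve $P$. If $V=\overline{V}$, then $U=\overline{U}$. Otherwise $V$ is isotropic, and so is $\overline{U}$.

It is enough to check \eqref{sign} for a dense set of $m$. So let $m=a\sigma+u+u'+c\bar\sigma$ with $u\in U$, $u'\in\overline{U}$, $c\neq0$ and $q(m,m)\neq0$, where we take $u'=0$ if $V=\overline{V}$. In both cases $q(u',u')=0$. The element $\exp(-c^{-1}u\wedge\sigma)$ sends $m$ to a vector $a'\sigma+u'+c\bar\sigma$. Here $2a'c=q(m,m)$, so $a'\neq0$. Then $\exp(-a'^{-1}u'\wedge\bar\sigma)$ sends this vector to $a'\sigma+c\bar\sigma\in\Pi$.

Let $g$ be the composition of these two elements. As $\exp(\pi i\xi)$ acts by $-1$ on $\Pi$, we conclude that
\[
P(m+y)=P(gm+y)=P(-gm+y)=P(-m+y).\qedhere
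\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $W\subseteq B$ be irreducible of dimension $d$. Choose an irreducible analytic subset $W'\subseteq X$ with $\pi(W')=W$, and write $\dim W'=d+e$. In the notation of Proposition \ref{contraction}, set
\[
P(x):=\int_{W'}\delta^e\,x^d,\qquad x\in T.
\]
This is a rational homogeneous polynomial of degree $d$. When we expand $x$ into Hodge components, only the terms with equal powers of $\sigma$ and $\bar\sigma$ contribute. Thus $\xi$ annihilates $P$, and $P$ is even by Lemma \ref{even}.

The form $\pi^\ast\omega_B^{d+1}$ vanishes on $W'$. Therefore
\[
P(\alpha)=\int_{W'}(\omega-\alpha)^e\,\alpha^d=\int_{W'}\omega^e\wedge\pi^\ast\omega_B^d>0,
\]
since, for a K\"ahler form representing $\omega$, the integrand is non-negative and is positive at a general point. So $P\neq0$, and $d$ is even.
\end{proof}

\section{Tilting bundles at the singular points}

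It remains to check hypothesis (c) of Theorem \ref{main2}. Kaledin's theorem is algebraic, so we will first identify the germs of $\pi$ with those of an algebraic deformation.

\begin{theorem}\label{inputs}
The following statements hold.
\begin{enumerate}
\item {\rm(\cite[Theorem 1.4]{Kal08})} Let $Y'\longrightarrow Y$ be a projective birational morphism from a smooth complex algebraic variety with an algebraic symplectic form to a normal affine variety. Then every point of $Y$ has an \'etale neighborhood over which $Y'$ has a tilting bundle.
\item {\rm(\cite[Sect.~4]{BL21})} Let $\pi\colon X\longrightarrow B$ be a bimeromorphic morphism from a hyperk\"ahler manifold to a normal compact K\"ahler space. Let $\Delta\subseteq{\rm Def}(X)$ be the germ along which $\NS(X)$ remains of type $(1,1)$. Then $\pi$ extends to a fiberwise bimeromorphic morphism $\mathcal{X}\longrightarrow\mathcal{B}$ over $\Delta$, where $\mathcal{X}$ is the universal family and $\mathcal{B}$ is a locally trivial deformation of $B$.
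\item {\rm(\cite[Corollary 1.8]{KS21})} On a complex space with rational singularities, every holomorphic form on the smooth locus extends to any resolution.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{tilting}
For $\pi$ as in Proposition \ref{contraction} and every $b\in B$, the scheme $X_{(b)}$ has a tilting bundle.
\end{proposition}
\begin{proof}
Let $F\colon\mathcal{X}\longrightarrow\mathcal{B}$ be as in Theorem \ref{inputs}(ii). The period map identifies $\Delta$ with an open subset of the period domain of $T$. A rational class in $T$ close to $\alpha$ has positive square, and it is orthogonal to a period close to that of $X$. By the projectivity criterion \cite{Huy99}, there are thus arbitrarily small $t\in\Delta$ with $\mathcal{X}_t$ projective.

After shrinking $\Delta$, we identify a neighborhood of $b$ in $\mathcal{B}$ with $U\times\Delta$, where $U\subseteq B$ is open. This space has rational singularities. We may also assume that $\mathcal{X}$ has a holomorphic volume form $\Omega$.

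Let $\partial$ be a coordinate vector field of $\Delta$, viewed on $U\times\Delta$. The morphism $F$ is an isomorphism outside a subset of codimension at least two in $\mathcal{B}$. Hence the contraction $\iota_\partial\Omega$ defines a holomorphic form on the smooth locus of $U\times\Delta$. It extends to $F^{-1}(U\times\Delta)$ by Theorem \ref{inputs}(iii). As $\Omega$ vanishes nowhere, $\partial$ lifts to a holomorphic vector field on $F^{-1}(U\times\Delta)$. Since $F$ is proper, the flows of these lifts identify the germ of $\pi$ at $b$ with the germ of $F_t$ at $(b,t)$, for all small $t$.

Choose such a $t$ with $\mathcal{X}_t$ projective. Then $\mathcal{B}_t$ is a normal Moishezon space, so $F_t$ is a morphism of algebraic spaces \cite{Art70}. By Theorem \ref{inputs}(i), there is a tilting bundle over an affine \'etale neighborhood $\Spec R$ of $(b,t)$. Its base change along the flat homomorphism $R\longrightarrow R_b$ is a tilting bundle on $X_{(b)}$.
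\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{main3}, the space $B$ is divisor-free. Theorem \ref{main2}, applied to the identity of $B$, gives (1). Part (2) then follows from Proposition \ref{contraction}.

If $\Sigma$ is finite, then Theorem \ref{main2} applies to $\pi$ by Propositions \ref{contraction} and \ref{tilting}. Finally, suppose that $\dim X=4$. The set $\Sigma$ is analytic and $\dim\pi^{-1}(\Sigma)\leq3$, so $\dim\Sigma\leq1$. By Theorem \ref{main3}, $\Sigma$ is finite. This proves (3).
\end{proof}

\begin{thebibliography}{LLL+26}

\bibitem[AB10]{AB10}
Dmitry Arinkin and Roman Bezrukavnikov.
\newblock Perverse coherent sheaves.
\newblock {\em Mosc. Math. J.}, 10, 2010.

\bibitem[Art70]{Art70}
Michael Artin.
\newblock Algebraization of formal moduli. II. Existence of modifications.
\newblock {\em Ann. of Math. (2)}, 91, 1970.

\bibitem[Bay09]{Bay09}
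Arend Bayer.
\newblock Polynomial Bridgeland stability conditions and the large volume limit.
\newblock {\em Geom. Topol.}, 13, 2009.

\bibitem[BeM13]{BeM13}
Roman Bezrukavnikov and Ivan Mirkovi\'c.
\newblock Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution.
\newblock {\em Ann. of Math. (2)}, 178, 2013.

\bibitem[Bez00]{Bez00}
Roman Bezrukavnikov.
\newblock Perverse coherent sheaves (after Deligne), 2000.
\newblock arXiv:math/0005152.

\bibitem[BL21]{BL21}
Benjamin Bakker and Christian Lehn.
\newblock A global Torelli theorem for singular symplectic varieties.
\newblock {\em J. Eur. Math. Soc.}, 23, 2021.

\bibitem[BM11]{BM11}
Arend Bayer and Emanuele Macr\`\i.
\newblock The space of stability conditions on the local projective plane.
\newblock {\em Duke Math. J.}, 160, 2011.

\bibitem[Bou01]{Bou01}
S\'ebastien Boucksom.
\newblock Le c\^one k\"ahl\'erien d'une vari\'et\'e hyperk\"ahl\'erienne.
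\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 333, 2001.

\bibitem[Bri02]{Bri02}
Tom Bridgeland.
\newblock Flops and derived categories.
\newblock {\em Invent. Math.}, 147, 2002.

\bibitem[Bri07]{Bri07}
Tom Bridgeland.
\newblock Stability conditions on triangulated categories.
\newblock {\em Ann. of Math. (2)}, 166, 2007.

\bibitem[COP10]{COP10}
Fr\'ed\'eric Campana, Keiji Oguiso, and Thomas Peternell.
\newblock Non-algebraic hyperk\"ahler manifolds.
\newblock {\em J. Differential Geom.}, 85, 2010.

\bibitem[GR58]{GR58}
Hans Grauert and Reinhold Remmert.
\newblock Bilder und Urbilder analytischer Garben.
\newblock {\em Ann. of Math. (2)}, 68, 1958.

\bibitem[Hak72]{Hak72}
Monique Hakim.
\newblock {\em Topos annel\'es et sch\'emas relatifs}.
\newblock Springer, 1972.

\bibitem[HMS08]{HMS08}
Daniel Huybrechts, Emanuele Macr\`\i, and Paolo Stellari.
\newblock Stability conditions for generic K3 categories.
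\newblock {\em Compos. Math.}, 144, 2008.

\bibitem[Huy99]{Huy99}
Daniel Huybrechts.
\newblock Compact hyperk\"ahler manifolds: basic results.
\newblock {\em Invent. Math.}, 135, 1999. Erratum: 152, 2003.

\bibitem[Huy03]{Huy03}
Daniel Huybrechts.
\newblock The K\"ahler cone of a compact hyperk\"ahler manifold.
\newblock {\em Math. Ann.}, 326, 2003.

\bibitem[HX26]{HX26}
Christopher Hacon and Lingyao Xie.
\newblock On the K\"ahler MMP and the transcendental base-point-free theorem, 2026.
\newblock arXiv:2607.24986.

\bibitem[Kal08]{Kal08}
Dmitry Kaledin.
\newblock Derived equivalences by quantization.
\newblock {\em Geom. Funct. Anal.}, 17, 2008.

\bibitem[Kas04]{Kas04}
Masaki Kashiwara.
\newblock t-structures on the derived categories of holonomic $\mathcal{D}$-modules and coherent $\mathcal{O}$-modules.
\newblock {\em Mosc. Math. J.}, 4, 2004.

\bibitem[KS21]{KS21}
Stefan Kebekus and Christian Schnell.
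\newblock Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities.
\newblock {\em J. Amer. Math. Soc.}, 34, 2021.

\bibitem[Li26]{Li26}
Chunyi Li.
\newblock A remark on stability conditions on smooth projective varieties, 2026.
\newblock arXiv:2601.22994.

\bibitem[LLL+26]{LLL+26}
Chunyi Li, Zhiyu Liu, Ziqi Liu, Emanuele Macr\`\i, Alexander Perry, Paolo Stellari, and Xiaolei Zhao.
\newblock Stability conditions and moduli spaces on projective families, 2026.
\newblock arXiv:2607.28411.

\bibitem[Mei12]{Mei12}
Sven Meinhardt.
\newblock Stability conditions on generic complex tori.
\newblock {\em Internat. J. Math.}, 23, 2012.

\bibitem[Qui73]{Qui73}
Daniel Quillen.
\newblock Higher algebraic K-theory. I.
\newblock In {\em Algebraic K-theory I}, Lecture Notes in Math. 341. Springer, 1973.

\bibitem[RR70]{RR70}
Jean-Pierre Ramis and Gabriel Ruget.
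\newblock Complexe dualisant et th\'eor\`emes de dualit\'e en g\'eom\'etrie analytique complexe.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 38, 1970.

\bibitem[RRV71]{RRV71}
Jean-Pierre Ramis, Gabriel Ruget, and Jean-Louis Verdier.
\newblock Dualit\'e relative en g\'eom\'etrie analytique complexe.
\newblock {\em Invent. Math.}, 13, 1971.

\bibitem[Tak85]{Tak85}
Kensho Takegoshi.
\newblock Relative vanishing theorems in analytic spaces.
\newblock {\em Duke Math. J.}, 52, 1985.

\bibitem[Tod13]{Tod13}
Yukinobu Toda.
\newblock Stability conditions and extremal contractions.
\newblock {\em Math. Ann.}, 357, 2013.

\bibitem[VdB04]{VdB04}
Michel Van~den Bergh.
\newblock Three-dimensional flops and noncommutative rings.
\newblock {\em Duke Math. J.}, 122, 2004.

\bibitem[Ver95]{Ver95}
Misha Verbitsky.
\newblock Tri-analytic subvarieties of hyperkaehler manifolds.
\newblock {\em Geom. Funct. Anal.}, 5, 1995.

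\bibitem[Zar83]{Zar83}
Yuri Zarhin.
\newblock Hodge groups of K3 surfaces.
\newblock {\em J. Reine Angew. Math.}, 341, 1983.

\end{thebibliography}
\end{document}
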